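\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vac}{\Psi_{\mathrm{vac}}}
\DeclareMathOperator{\Res}{Res}
\begin{document}
\title{A rational reduction of the self-dual conformal structure equations
that reproduces all jets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the reduction of the self-dual conformal structure (SDCS) system
in which the wave functions are rational and take prescribed constant values
at $2d-2$ points. Its solutions are algebraic and correspond to rational
curves of degree $d$ through $2d-2$ points of $\PP^3$. We prove that they
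reproduce every finite jet of every self-dual conformal structure, complex,
neutral or Riemannian. The least degree needed for a generic complex $k$-jet
is $k^3/6+O(k^2)$, so the parameter count is asymptotically exact. Degree
$k^3/3+O(k^2)$ suffices for all $k$-jets. We also obtain algebraic solutions
of the SDCS and type B SDCS systems with any prescribed jet.
\end{abstract}

\section{Introduction}
Reductions are the usual route to explicit solutions of an integrable system,
and the price is a loss of generality. Sometimes the price is small.
Donaldson proved that local anti-self-dual Yang--Mills fields are
approximated by instantons, which are rational \cite{Don}. Here we ask a
quantitative question of this kind for self-dual conformal structures. Can a
reduction with finitely many constants reproduce an arbitrary solution to a
given order, and how many constants does it need?

The Lax pair of the SDCS system and its dressing scheme go back to
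\cite{BDM}, and it was shown in \cite{DFK} that the system gives the general
local self-dual conformal structure. Bogdanov \cite{B25} studied its
interpolating, non-autonomous and reflection reductions, introduced the type B
system, and used reductions to construct solutions. In the closed-form
solutions of \cite{B25} two of the three wave functions are polynomial in the
spectral parameter, and all these solutions obey the constraint $G=-wf$. The
geometry and symmetries of the hierarchy were studied further in
\cite{FK,B26}.

On the twistor side, self-dual structures are families of rational curves
\cite{Pen}. Gindikin proposed to construct such families by imposing
incidence and tangency conditions on a simple large family \cite{Gin}; see
\cite{DT} for a related construction with plane conics. The work closest to
ours is that of Dunajski, Gindikin and Mason \cite{DGM}. They obtain many
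soliton-like solutions in this way, and point out that the method cannot give
the general solution, since its data have too few functional parameters.

We show that at every finite order the method does give the general solution,
and that incidence with \emph{points} is enough. We also determine the leading
term of the degree required. The construction itself (Theorem \ref{T1}) is a
case of \cite{Pen,DGM} written in the variables of the SDCS system. The main
result is Theorem \ref{T2}, and Theorem \ref{T3} carries it over to the
potentials of the SDCS and type B systems. Both concern finite jets; we make
no claim about convergence on a fixed domain. The proofs use dressing by
Cremona maps and are given in Sections \ref{dress}--\ref{end}.

\section{SDCS system and the rational reduction}
Functions are holomorphic unless real forms are mentioned, and $t=(x,y,z,w)$.
The vector fields
\begin{equation}\label{Lax}
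\begin{aligned}
X_1&=\p_z-\lambda\p_x+F_x\p_x+G_x\p_y+f_x\p_\lambda,\\
X_2&=\p_w-\lambda\p_y+F_y\p_x+G_y\p_y+f_y\p_\lambda
\end{aligned}
\end{equation}
have the commutator
\begin{equation}\label{comm}
[X_1,X_2]=(f_y-Q(F))\p_x-(f_x+Q(G))\p_y-Q(f)\p_\lambda,
\end{equation}
where
\[
Q=\Box+F_y\p_x^2-G_x\p_y^2-(F_x-G_y)\p_x\p_y,\qquad \Box=\p_w\p_x-\p_z\p_y .
\]
The SDCS system is the condition $[X_1,X_2]=0$, which can be written as
\begin{equation}\label{SDCS}
Q(C)=0,\qquad C=(f,\;F+zf,\;G+wf).
\end{equation}
Its solutions define self-dual conformal structures \cite{DFK},
\begin{equation}\label{metric}
g=dw\,dx-dz\,dy-F_y\,dw^2-(F_x-G_y)\,dw\,dz+G_x\,dz^2 .
\end{equation}
The projections of $X_1,X_2$ span null planes of $g$, the $\alpha$-planes.

Put $\vac=(\lambda,\,x+\lambda z,\,y+\lambda w)$. Then $X_1\vac=C_x$ and
$X_2\vac=C_y$. Therefore, for any $C(t)$,
\begin{equation}\label{asym}
\Psi=\vac+C\lambda^{-1}+O(\lambda^{-2})\quad\Longrightarrow\quad
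X_A\Psi=O(\lambda^{-1}),\quad A=1,2.
\end{equation}
The matrix $J=\p\Psi/\p(\lambda,x,y)$ is invertible near $\lambda=\infty$. So
if $X_A\Psi=0$, then (\ref{comm}) vanishes and $C$ solves (\ref{SDCS}).

\subsection*{Rational wave functions}
Let us fix distinct points $p_1,\dots,p_{2d-2}\in\C^3$ and require
\begin{equation}\label{ansatz}
\Psi=\vac+\sum_{i=1}^{d-1}\frac{a_i}{\lambda-b_i},\qquad
\Psi(u_j)=p_j\quad(1\le j\le 2d-2).
\end{equation}
Here $a_i\in\C^3\setminus0$, and the numbers $b_i,u_j$ are pairwise distinct.
These are $6d-6$ algebraic equations for $6d-6$ unknown functions of $t$.

\begin{theorem}\label{T1}
If the Jacobian of (\ref{ansatz}) with respect to $(a,b,u)$ is nonzero, then
$C=\sum a_i$ is an algebraic solution of the SDCS system.
\end{theorem}
\begin{proof}
We argue as for Baker--Akhiezer functions \cite{Kr}. By (\ref{asym}) the
rational function $X_A\Psi$ vanishes at infinity. Its poles at $b_i$ are at
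most double, with the coefficient of $(\lambda-b_i)^{-2}$ proportional to
$a_i$. Thus it is the variation $\delta\Psi$ produced by some
$(\delta a,\delta b)$ at fixed $t$. Differentiating $\Psi(u_j)=p_j$ in $t$, we
find that $X_A\Psi(u_j)$ is a multiple of $\Psi_\lambda(u_j)$, say
$\delta\Psi(u_j)+\Psi_\lambda(u_j)\delta u_j=0$. So
$(\delta a,\delta b,\delta u)$ is in the kernel of the Jacobian matrix, and
$X_A\Psi=0$.
\end{proof}

\subsection*{Curves through points}
An immersion $\gamma:\PP^1\to\PP^3$ of degree $d$ has a normal bundle $N$ of
degree $4d-2$. We call $\gamma$ regular if $N\cong\OO(2d-1)^{\oplus2}$, as is
the case for a general rational curve of degree $d\ge3$ \cite{GS}. For
distinct $p_1,\dots,p_{2d-2}\in\PP^3$, let $M(p)$ be the space of regular
curves with marked points $u_j$, $\gamma(u_j)=p_j$, up to reparametrisation.
Since $N(-\sum u_j)\cong\OO(1)^{\oplus2}$, this is a four-manifold whose
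tangent vectors are the sections of this bundle. The sections having a zero
form the null cone of a conformal structure.

Locally this structure is the one given by Theorem \ref{T1}. Indeed, choose
the plane at infinity transversal to $\gamma$ and missing the $p_j$. In
suitable affine coordinates and parametrisation $\gamma$ has the form
(\ref{ansatz}). An element of the kernel of the Jacobian matrix gives a
section of $N$ vanishing at all $u_j$ and doubly at $\infty$. This is a
section of $\OO(-1)^{\oplus2}$, hence zero, and so
$\delta\Psi=e(\lambda)\Psi_\lambda$ for a holomorphic field $e\p_\lambda$ on
$\PP^1$. The first component of $\delta\Psi$ is $O(\lambda^{-1})$, which
forces $e=0$. Thus the Jacobian is nonzero and $t$ is a coordinate system on
$M(p)$. The equations $X_A\Psi=0$ say that the sections given by the
$\alpha$-plane with parameter $\lambda$ vanish at $\lambda$. So the null cone
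is that of (\ref{metric}).

To obtain real forms, let $\sigma$ be complex conjugation on $\PP^3$ or the
involution
\[
[Z_0:Z_1:Z_2:Z_3]\mapsto[-\bar Z_1:\bar Z_0:-\bar Z_3:\bar Z_2].
\]
If $\sigma$ permutes the $p_j$, it acts on $M(p)$, and we call its fixed set a
real slice. The real null vectors are the real sections vanishing at a fixed
point of $\sigma$ on the curve. The signature is therefore neutral if the
curve has such points, and Riemannian otherwise.

\subsection*{Jets of self-dual structures}
Let $k\ge2$. Let $\mathcal J_k$ be the variety of $k$-jets at $0\in\C^4$ of
metrics, with a chosen family of $\alpha$-planes, for which the corresponding
half of the Weyl tensor vanishes through order $k-2$. Its real forms contain
the jets of all smooth self-dual metrics. The gauge group $\mathcal G_k$
consists of $(k+1)$-jets of coordinate changes fixing $0$ and $k$-jets of
conformal factors. A jet is \emph{realised in degree $d$} if, in some gauge,
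it is the jet of some $M(p)$ with $2d-2$ points $p_j$. Put
\[
n_k=9\tbinom{k+4}4-5\tbinom{k+2}4-4\tbinom{k+5}4+4
=k^3+\tfrac32k^2-\tfrac{13}2k-7 .
\]
For $k\ge3$ this is the number of differential invariants of order at most $k$
\cite{KS}.

\begin{theorem}\label{T2}
The variety $\mathcal J_k$ is irreducible, and there is an absolute constant
$K$ such that the following hold.
\begin{itemize}
\item[(a)] If $6d-2<n_k$, the jets realised in degree $d$ lie in a proper
algebraic subset of $\mathcal J_k$.
\item[(b)] For some $d\le k^3/6+Kk^2$, all jets outside a proper algebraic
subset are realised in degree $d$. In each real signature, a nonempty open set
of real jets is realised on real slices in such a degree.
\item[(c)] For some $d\le k^3/3+Kk^2$, every jet is realised in degree $d$.
Every neutral or Riemannian jet is realised on a real slice in such a degree.
\end{itemize}
\end{theorem}

By (a) and (b), the least degree for a generic complex $k$-jet is
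$k^3/6+O(k^2)$. By (c), the solutions (\ref{ansatz}), taken for all $d$,
satisfy no conformally invariant differential relation beyond those implied by
self-duality. We do not know whether the factor two between (b) and (c) is
necessary.

Part (a) is a count. The variety $\mathcal J_k$ is given by $5\binom{k+2}4$
equations in $10\binom{k+4}4$ variables, and
$\dim\mathcal G_k=4\binom{k+5}4-4+\binom{k+4}4$. So
$\dim\mathcal J_k\ge n_k+\dim\mathcal G_k$. The realised jets are the image of
$\mathcal G_k$ times the variety of data $(t,a,b,u)$, which has dimension
$6d-2$. The map is algebraic, so the image is constructible, and (a) follows.
The rest of the theorem is proved in Section \ref{end}.

\section{Type B SDCS system}
With the third unknown denoted by $u/2$, the type B system of \cite{B25} is
\begin{equation}\label{B}
\begin{aligned}
Q(F)&=u_w+F_yu_x+(G_y-u)u_y,\\
-Q(G)&=u_z+(F_x-u)u_x+G_xu_y,\\
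Q(u)&=0 .
\end{aligned}
\end{equation}
The fields (\ref{Lax}) are tangent to the hypersurface $\lambda=u(t)$ exactly
when
\begin{equation}\label{Miura}
f_x=u_z+(F_x-u)u_x+G_xu_y,\qquad f_y=u_w+F_yu_x+(G_y-u)u_y .
\end{equation}
Given (\ref{B}), these equations define $f$, since their compatibility
condition is $Q(u)=0$. Then (\ref{comm}) is a multiple of $\p_\lambda$ tangent
to the hypersurface, so it vanishes. This is the Miura transformation of
\cite{B25}. Conversely, for any solution of (\ref{SDCS}) and any data
$u|_{z=w=0}$, the Frobenius theorem gives a unique solution of (\ref{Miura}),
and hence a solution of (\ref{B}).

\begin{theorem}\label{T3}
The $k$-jet of any holomorphic solution of (\ref{SDCS}), or of (\ref{B}), is
the $k$-jet of an algebraic solution of the same system whose conformal
structure is locally that of some $M(p)$ with $d\le k^3/3+O(k^2)$.
\end{theorem}

No change of gauge is allowed in this statement. The proof is in
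Section \ref{end}.

\section{The dressing scheme}\label{dress}
\subsection*{Riemann problem on several circles}
We use the scheme of \cite{BDM} with disjoint closed discs
$\Delta_1,\dots,\Delta_m$ in the $\lambda$-plane. Let
$R_i=\mathrm{id}+\eps W_i+O(\eps^2)$ be holomorphic maps defined near
$\p\Delta_i\times\{(0,0)\}\subset\C^3$. We look for $\Psi_i$ holomorphic in
$\Delta_i$, and $\Psi=\vac+O(\lambda^{-1})$ holomorphic outside the discs,
with
\begin{equation}\label{RH}
\Psi=R_i(\Psi_i)\quad\text{on }\p\Delta_i .
\end{equation}
Split $\rho_i=R_i(\Psi_i)-\Psi_i$ as $\rho_i^++\rho_i^-$, where $\rho_i^+$ is
holomorphic inside $\Delta_i$ and $\rho_i^-$ is holomorphic outside and
vanishes at infinity. The problem becomes
\[
\Psi_i=\vac-\rho_i^++\sum_{l\ne i}\rho_l^-,\qquad \Psi=\vac+\sum_l\rho_l^- .
\]
We apply the implicit function theorem in the space of bounded holomorphic
functions on annuli around the circles. For small $t,\eps$ it gives a unique
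solution close to $\vac$, holomorphic in all parameters, and
\begin{equation}\label{first}
C=\eps\sum_i\frac1{2\pi\mathrm i}\oint_{\p\Delta_i}W_i(\vac)\,d\lambda
+O(\eps^2).
\end{equation}
By (\ref{RH}) the vector $J^{-1}X_A\Psi$ continues into the discs as the same
expression in $\Psi_i$. It is entire, and vanishes at infinity by
(\ref{asym}). Thus $X_A\Psi=0$, and $C$ solves (\ref{SDCS}).

The maps $R_i$ glue neighbourhoods of the discs to a neighbourhood of their
exterior in $\PP^3$, giving a threefold $Z$. The solutions of (\ref{RH}) are
rational curves in $Z$. The sections $\p_x\Psi,\p_y\Psi$ frame their normal
bundle at finite $\lambda$, and give a frame at $\infty$ after multiplication
by $\lambda$. So this bundle is $\OO(1)^{\oplus2}$, we have obtained all
nearby curves, and the sections with a zero are the null vectors of
(\ref{metric}).

\subsection*{Elementary dressing data}
Let $\iota[Z_0:\dots:Z_3]=[Z_0^{-1}:\dots:Z_3^{-1}]$. Away from the six edges
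of the coordinate tetrahedron, $\iota$ lifts to an open embedding into the
blow-up of $\PP^3$ at the four vertices. It takes the faces to the exceptional
divisors. Choose a line missing the edges, and choose the affine coordinates
of the Riemann problem so that this line is $\vac|_{t=0}$. Its image $\gamma_0$
under $\iota$ is a twisted cubic through the four vertices.

Our building block is the Hirota--Kimura discretisation $E_\eps$ of the Euler
top \cite{HK},
\[
\tilde q_1-q_1=\eps(\tilde q_2q_3+q_2\tilde q_3)\qquad\text{and cyclically}.
\]
On compact subsets of $\C^3$ we have
$E_\eps=\mathrm{id}+2\eps(q_2q_3,q_3q_1,q_1q_2)+O(\eps^2)$. Let $n$ run over
the four forms $\pm q_1\pm q_2\pm q_3$ with an even number of minus signs. The
equations give
\[
\bigl(1-\eps n(q)\bigr)\bigl(1+\eps n(\tilde q)\bigr)
=1-\eps^2\textstyle\sum q_i\tilde q_i ,
\]
which does not depend on $n$. So for $\eps\neq0$ the map $E_\eps$ is $\iota$
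up to projective transformations of the source and target (see also
\cite{ASW}). As $\eps\to0$, the faces of both tetrahedra tend to the plane at
infinity. The vertices tend to four \emph{limit points} of this plane, and the
edges tend to the six lines joining them.

An \emph{elementary datum} is a pair $\theta=(v,A)\in\C\times PGL_4$ such that
$A\gamma_0$ crosses the plane at infinity transversally at $\lambda=v$, away
from these six lines, and $\gamma_0(v)$ is not a vertex. The data form an
irreducible variety $\Theta$. To $\theta$ we assign a small disc around $v$
and the map
\begin{equation}\label{R}
R=\iota\,A^{-1}E_\eps A\,\iota=\mathrm{id}+\eps W_\theta+O(\eps^2).
\end{equation}
The plane $A^{-1}(\text{plane at infinity})$ is denoted by $\Pi$. It may meet
$\gamma_0$ at other points too, but the dressing acts only near $v$. A tuple
of data is \emph{separated} if the points $v_i$ are distinct, and the images
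of the limit points under the $A_i^{-1}$ are distinct from each other and from
the vertices.

\begin{lemma}\label{L1}
For a separated $m$-tuple and small $\eps\neq0$, the conformal structure given
by (\ref{RH}), (\ref{R}) is locally that of some $M(p)$ with $d=3+2m$.
\end{lemma}
\begin{proof}
Define $\pi:Z\to\PP^3$ as $\iota$ on the exterior chart and as
$A_i^{-1}E_\eps A_i\iota$ on the $i$th interior chart. These maps agree on
overlaps. The disc $A_i\iota\Psi_i$ is close to $A_i\gamma_0(\Delta_i)$. It
therefore misses the edges of the source tetrahedron of $E_\eps$ and crosses
each face once, transversally. So along a curve $\Gamma$ of our family $\pi$
is a local isomorphism except at $4+4m$ points $u_j$. Near $u_j$ it is the
blow-up of a point $p_j$, and $\Gamma$ is transversal to the exceptional
divisor. The $p_j$ are distinct and independent of $t$.

In local coordinates $\pi(\xi)=(\xi_0,\xi_0\xi_1,\xi_0\xi_2)$. This shows that
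$\gamma=\pi|_\Gamma$ is an immersion and that $d\pi$ identifies the normal
bundle $\OO(1)^{\oplus2}$ of $\Gamma$ with $N(-\sum u_j)$. Comparing degrees,
we find that $\gamma$ is regular with $2d-2=4+4m$. The identification matches
the tangent spaces and the null cones.
\end{proof}

\section{The number of elementary data}\label{count}
Let $H_k$ be the space of polynomial vectors $C(t)\in\C^3$ of degree at most
$k$ with $\Box C=0$. Its dimension is $3\sum_{n\le k}(n+1)^2=k^3+O(k^2)$. Let
$h(\theta)\in H_k$ be the $k$-jet at $t=0$ of
$\frac1{2\pi\mathrm i}\oint W_\theta(\vac)\,d\lambda$, the term of
(\ref{first}) coming from $\theta$. Let $T_\theta$ be the image of $dh$ at
$\theta$. A dilation of $q$ rescales $W_\theta$, so $h(\theta)\in T_\theta$.

\begin{proposition}\label{P}
There is $m\le k^3/12+O(k^2)$ such that
$T_{\theta_1}+\dots+T_{\theta_m}=H_k$ for generic $\theta_1,\dots,\theta_m$.
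\end{proposition}

We will see that $h$ depends on twelve parameters, so the proposition says
that asymptotically none of them is wasted. All constants implied by
$O(\cdot)$ are absolute.

\subsection*{Functionals as differential operators}
The coefficients in $\lambda$ of $(x+\lambda z)^{\mu_1}(y+\lambda w)^{\mu_2}$,
$|\mu|\le k$, form a basis of the scalar solutions of $\Box=0$ of degree at
most $k$. By Taylor's formula, a functional $\omega\in H_k^*$ acts as
\[
\omega(h(\theta))=\Res_v DW_\theta,\qquad
DW=\sum_{j=0}^2\sum_{|\mu|\le k}c_{j\mu}(\lambda)\,
(\p^\mu W^j)(\lambda,0,0)\,d\lambda .
\]
Here $\p^\mu$ acts on the last two coordinates. The $c_{j\mu}$ are polynomials
of degree at most $|\mu|$, and they determine $\omega$.

We transport $D$ by $\iota$ to affine coordinates $\eta$ in which
$\gamma_0=(\tau,\tau^2,\tau^3)$, and from now on record $v$ by its
$\tau$-coordinate. Along the curve
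$\p_{\eta_0}=d/d\tau-2\tau\p_{\eta_1}-3\tau^2\p_{\eta_2}$. Exact forms have no
residues, so we may integrate by parts and write
\begin{equation}\label{nf}
D\Bigl(\sum_jU^j\p_{\eta_j}\Bigr)=\sum_jD_jU^j,\qquad
D_j=d\tau\sum_{|\beta|\le k}b_{j\beta}(\tau)\,
\p_{\eta_1}^{\beta_1}\p_{\eta_2}^{\beta_2}.
\end{equation}
Both the $c_{j\mu}$ and the $b_{j\beta}$ are determined by the residues of $D$
on meromorphic germs at generic points of the curve. To see this, test on
monomials in normal coordinates divided by a local parameter. In particular
$\omega=0$ if all $b_{j\beta}=0$. We need two more properties.

\begin{itemize}
\item[(i)] The $b_{j\beta}$ are rational, with a common denominator
independent of $\omega$, and numerators and denominator have degree $O(k)$.
This is because the change of coordinates is a fixed birational map and the
order is at most $k$.
\item[(ii)] For each $j$, the operators $D_j$ span a space of dimension at
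most $k^3/3+O(k^2)$. Indeed, in the original coordinates
$\p_{\eta_j}=Y/P$, with a fixed polynomial field $Y$ of some degree $e$ and a
polynomial $P$ not vanishing identically on the line. The operator
$\phi\mapsto D(\phi Y)$ determines $D_j$. Its coefficient of $\p^\mu\phi$ is a
polynomial of degree at most $|\mu|+e$. The dimension is therefore at most
$\sum_{n\le k}(n+1)(n+e+1)$.
\end{itemize}

Write a generic plane $\Pi$ as
$\ell=\eta_2-\alpha_0\eta_0-\alpha_1\eta_1-\alpha_2=0$. The pairs $(\Pi,v)$
have the function field $\K=\C(v,\alpha_0,\alpha_1)$, on which the derivations
$\p_{\alpha_i}$ act. In the coordinates $\eta$ the field $W_\theta$ is
$V/\ell$, with $V$ tangent to $\Pi$, and the residue depends only on $V|_\Pi$.
We identify $\Pi$ with $\PP^2$ by $(\eta_0,\eta_1)$. Then $V|_\Pi$ belongs to
the 15-dimensional space $\mathcal V=H^0(\PP^2,T(1))$. Its components
$V^0,V^1$ are polynomials of degree at most three, and
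$V^2=\alpha_0V^0+\alpha_1V^1$.

The space $\mathcal V$ consists of homogeneous quadratic fields on $\C^3$
modulo radial ones. The map $Q_1\wedge Q_2\mapsto\nabla Q_1\times\nabla Q_2$
identifies it with $\Lambda^2$ of the six-dimensional space of quadratic
forms, both being irreducible $SL_3$-modules. The Euler top corresponds to
$(q_1^2-q_2^2)\wedge(q_2^2-q_3^2)$, a pencil of conics with four distinct base
points. So as $A$ varies, $V$ fills a dense subset of the nine-dimensional
cone $\mathcal C$ of decomposable bivectors, which spans $\mathcal V$. Thus
\[
\omega(h(\theta))=\varphi_\omega(\alpha,V):=\Res_v\sum_jD_j(V^j/\ell)
\]
is a function of $3+9$ variables, linear in $V$.

\begin{lemma}\label{span}
If $\varphi_\omega\equiv0$, then $\omega=0$. Hence the vectors $h(\theta)$
span $H_k$.
\end{lemma}
\begin{proof}
By linearity the residue vanishes for all $V\in\mathcal V$. In particular it
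vanishes on the fields $e/\ell$ and $\phi e/\ell$, where $e$ is a constant
vector with $d\ell(e)=0$ and $\phi$ is an affine function. On the curve
\[
\ell=\delta(\tau-v)+c(\tau-v)^2+(\tau-v)^3,\qquad
\delta=3v^2-2\alpha_1v-\alpha_0,\quad c=3v-\alpha_1 .
\]
We fix generic $v,\alpha_1$ and let $\delta\to0$, so that the plane becomes
tangent to the curve. Rescaling $\tau-v$ by $\delta$ gives
\begin{equation}\label{lim}
\delta^{2n+1}\Res_v\frac{b(\tau)\,d\tau}{\ell^{\,n+1}}\longrightarrow
\binom{2n}n(-c)^n\,b(v).
\end{equation}
Let $n$ be the order of (\ref{nf}), and let
$B_j=\sum_{|\beta|=n}b_{j\beta}(v)(-\alpha_1)^{\beta_1}$ be its top symbol.
Applying (\ref{lim}) to $e/\ell$, we find that $B$ annihilates the kernel of
$\nu=\lim d\ell=(2\alpha_1v-3v^2,\,-\alpha_1,\,1)$. So $B=B_2\nu$. Since
$B_1=-\alpha_1B_2$, the degree of $B_2$ in $\alpha_1$ is less than $n$; for
$n=0$ this means $B=0$.

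Now $\nu$ is the symbol of the divergence in the form (\ref{nf}). So we can
lower the order of $D$ by subtracting a scalar operator composed with the
divergence. This does not affect the divergence-free fields $e/\ell$, and we
can repeat the step. In the end $D=D'\circ\mathrm{div}$ modulo exact forms.
As $\mathrm{div}(\phi e/\ell)=d\phi(e)/\ell$, we get $\Res_vD'(1/\ell)=0$ for
all planes. By (\ref{lim}) the top symbol of $D'$ vanishes, so $D'=0$.
\end{proof}

\subsection*{Ranks of subspaces}
For a subspace $L\subset H_k^*$, let $r(L)\le12$ be the generic rank of the
map $(\alpha,V)\mapsto(\omega\mapsto\varphi_\omega(\alpha,V))\in L^*$.

\begin{lemma}\label{rank}
For every $L$ we have $\dim L\le r(L)\,k^3/12+O(k^2)$.
\end{lemma}
\begin{proof}
We use the following fact.
\begin{quote}
$(*)$ Let a subspace of $\K$ have a common denominator and numerators of
degree $O(k)$. If it is annihilated by a nonzero differential operator of
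bounded order with coefficients in $\K$, its dimension is $O(k^2)$.
\end{quote}
To prove it, pass to the numerators and write the operator as
$\sum_{\mu\in\mathbb Z^3}\xi^\mu P_\mu(\xi_1\p_1,\xi_2\p_2,\xi_3\p_3)$, where
$\xi=(v,\alpha_0,\alpha_1)$ and the $P_\mu$ have bounded degree. Take the
lexicographically largest $\mu$ with $P_\mu\ne0$. The leading exponent of any
polynomial solution is a zero of $P_\mu$, and $P_\mu$ has $O(k^2)$ integer
zeros in a cube of side $O(k)$. This proves $(*)$. By (i), all the residues
below satisfy its degree condition.

Put $r=r(L)$. For $r=12$ there is nothing to prove. Let $r\le3$ and fix
$V\in\mathcal C$. The functions $\p_{\alpha_i}\varphi_\omega$ and
$\varphi_\omega$ are derivatives in four independent directions, the last
being the scaling of $V$. They satisfy a nontrivial $\K$-linear relation
common to all $\omega\in L$. By $(*)$ the functions $\varphi_\omega(\cdot,V)$
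span a space of dimension $O(k^2)$. Taking fifteen $V$ that span $\mathcal V$
and using Lemma \ref{span}, we get $\dim L=O(k^2)$.

It remains to treat $4\le r\le11$. Put $s=1$ if $r\ge8$, and $s=2$ if
$r\le7$. It suffices to show that $\dim L\le(3-s)k^3/3+O(k^2)$.

\emph{Potentials.} By (i), the subspace $L'\subset L$ on which $b_{j\beta}=0$
for $|\beta|\le2$ has codimension $O(k)$. For $\omega\in L'$ we set
\[
\Phi_j=-\tfrac12\Res_vD_j(\ell^2\log\ell)\in\K .
\]
Only derivatives of order at least three occur here, so the logarithm drops
out. The third $\alpha$-derivatives of $-\frac12\ell^2\log\ell$ are the
functions $\eta_0^i\eta_1^l/\ell$, $i+l\le3$. Hence
\[
\varphi_\omega(\alpha,V)=\sum_j\hat V^j(\p_\alpha)\Phi_j ,
\]
where $\hat V^j$ is the cubic form homogenising $V^j$, with its coefficients
written on the left. By Lemma \ref{span}, the triple $\Phi$ determines
$\omega$.

\emph{Equations for the potentials.} For a fixed generic $V\in\mathcal C$, the
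kernel of the differential of our map has dimension at least $12-r$ over $\K$.
It consists of pairs $(\alpha',V')\in\K^3\oplus(\K\otimes T_V\mathcal C)$.
Each nonzero pair gives a linear differential equation for $\Phi$, valid on
all of $L'$. Its principal symbol is $(\alpha'\cdot\zeta)\hat V(\zeta)$ if
$\alpha'\ne0$, and $\hat V'(\zeta)$ otherwise. We claim that there are $s$
such equations whose symbols are independent over $\K[\zeta]$. This is clear
for $s=1$.

Let $s=2$. A space of pointwise proportional fields in $\K\otimes\mathcal V$
has dimension at most six. Indeed, it consists of sections of a line subsheaf
$\OO(e)\subset T(1)$, and $e\le2$ because $H^0(T(-2))=0$. In particular two
generic elements of $\mathcal C$ are not pointwise proportional. Take four
generic $V$. If two of them admit pairs with $\alpha'\ne0$, we are done.
Otherwise three of them give subspaces $S_i\subset\K\otimes T_{V_i}\mathcal C$
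of dimension at least five, consisting of symbols. Here
$T_{V_i}\mathcal C=U_i\wedge\C^6$ for planes $U_i$ with
$U_1\oplus U_2\oplus U_3=\C^6$, so $S_1\cap S_2\cap S_3=0$. For
$S=S_1+S_2+S_3$ this gives $3(\dim S-5)\ge\dim S$, that is, $\dim S\ge8$. So
the fields in $S$ are not all pointwise proportional, and the claim follows.

\emph{Elimination.} Differentiating once if necessary, we assume that the $s$
equations have order four. Their derivatives of order at most $n$ give
$s\binom{n+3}3$ relations among the $\p^\mu\Phi_j$, $|\mu|\le n+4$, regarded
as elements of the $\K$-space $\mathrm{Hom}_\C(L',\K)$. These relations are
independent, because the symbols are. Fix an absolute $n$ with
\[
3\tbinom{n+7}3-s\tbinom{n+3}3<(4-s)\tbinom{n+7}3 .
\]
Let $I\subset\{0,1,2\}$ be a maximal set for which the $\p^\mu\Phi_j$,
$j\in I$, $|\mu|\le n+4$, are independent. Then $|I|\le3-s$. The subspace of
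$L'$ on which $\Phi_j=0$ for $j\in I$ has codimension at most
$(3-s)k^3/3+O(k^2)$, by (ii). On this subspace each remaining $\Phi_j$
satisfies a nonzero scalar equation of order at most $n+4$, by the maximality
of $I$. So its dimension is $O(k^2)$ by $(*)$.
\end{proof}

\subsection*{Proof of Proposition \ref{P}}
We use the stationarity argument of \AA dlandsvik \cite{Ad}, in the form given
by Blomenhofer and Casarotti \cite{BC}. Lemma \ref{rank} takes the place of
the irreducible group action used in \cite{BC}.

Let $T,T_1,T_2,\dots$ be the spaces $T_\theta$ at independent generic points,
$S_m=T_1+\dots+T_m$, and $r_m=\dim T-\dim(T\cap S_{m-1})$. The numbers
$r_m=\dim S_m-\dim S_{m-1}$ do not increase, and $r_1\le12$.

Suppose that $r_m=r_{m+1}=r>0$. Then $T\cap S_{m-1}=T\cap S_m$, and the right
side is symmetric in $T_1,\dots,T_m$. Replacing the $T_i$ one at a time, we
see that $T\cap S_{m-1}$ depends only on $T$. Let $U$ be the span of these
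subspaces for generic $T$. It lies in a generic $S_{m-1}$, so
$T\cap U=T\cap S_{m-1}$ and $r(U^\perp)=r$.

In $H_k/U$ the dimension increments do not increase either. The first is $r$,
and so is the $m$th, because $U\subset S_{m-1}$. Thus Lemma \ref{rank} gives
\[
rm\le\dim U^\perp\le rk^3/12+O(k^2),
\]
and $m\le k^3/12+O(k^2)$. Beyond this bound the positive $r_m$ decrease
strictly, so they reach zero within thirteen steps. Once $r_{m+1}=0$, the
space $S_m$ contains a generic $T_\theta$, hence all $h(\theta)$. By Lemma
\ref{span}, $S_m=H_k$. \qed

\section{From the first variation to jets}\label{end}
\subsection*{Linearised structures}
Let $j_0$ be the jet of $g_0=dw\,dx-dz\,dy$, and let $\mathcal T_k$ be the
Zariski tangent space of $\mathcal J_k$ at $j_0$. Let $\bar H_k$ be its
quotient by the gauge directions.

\begin{lemma}\label{lin}
The linearisation of (\ref{metric}) maps $H_{k+1}$ onto $\bar H_k$.
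\end{lemma}
\begin{proof}
Put $\nabla_1=\p_z-\lambda\p_x$ and $\nabla_2=\p_w-\lambda\p_y$. Modulo
multiples of $g_0$, a variation $\dot g$ is determined by the quadratic
polynomials $\dot g_{AB}(\lambda)=\dot g(\nabla_A,\nabla_B)$. The space
$\mathcal T_k$ consists of the polynomial $\dot g$ of degree at most $k$ whose
linearised curvature vanishes on $\alpha$-planes:
\[
\nabla_2^2\dot g_{11}-2\nabla_1\nabla_2\dot g_{12}+\nabla_1^2\dot g_{22}=0 .
\]
Gauge variations are $\nabla_A\xi_B+\nabla_B\xi_A$, with $\xi_A$ linear in
$\lambda$. The top coefficient of the equation in $\lambda$ is the
Saint-Venant condition. It says that the top coefficient of $\dot g_{AB}$ is a
symmetrised gradient in $(x,y)$. We can therefore remove the terms in
$\lambda^2$ and then those in $\lambda$ by gauge variations. The same
condition then gives $\dot g_{11}=G_x$, $2\dot g_{12}=G_y-F_x$,
$\dot g_{22}=-F_y$. What remains of the equation is
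$\nabla_1\Box F+\nabla_2\Box G=0$. This means that $\Box F=f_y$ and
$\Box G=-f_x$ for some $f$ with $\Box f=0$, that is, $\Box C=0$.
\end{proof}

Let $\bar h(\theta)\in\bar H_k$ be the image of $h(\theta)\in H_{k+1}$. By
Proposition \ref{P} and Lemma \ref{lin}, there is $m_0\le k^3/12+O(k^2)$ such
that $\sum_{i=1}^m\bar h(\theta_i)$ is a submersion at generic tuples for all
$m\ge m_0$.

\subsection*{Reality conditions}
Both involutions $\sigma$ commute with $\iota$. We take the initial line to be
$\sigma$-invariant; a generic such line misses the edges. Let $\kappa$ be
complex conjugation and put $\bar\theta=(\sigma v,\kappa A\sigma)$. Then
$\sigma$ conjugates the map (\ref{R}) for $(\theta,\eps)$ to the map for
$(\bar\theta,\bar\eps)$. We call the tuples
$(\theta_1,\bar\theta_1,\theta_2,\bar\theta_2,\dots)$ real. They form a
maximally totally real submanifold, so generic real tuples have all the
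Zariski-open properties of generic tuples.

Near a separated real tuple, $\sigma$ acts on the family of threefolds $Z$,
and hence on the space of variables $(t,\eps,\theta)$, preserving the
conformal structures. At $\eps=0$ choose real coordinates in which the flat
structure is constant. Extend them to all $\eps$ by averaging with their
conjugates, and normalise one diagonal coefficient of the metric to be
constant. We obtain metrics $g_{\eps,\theta}$, holomorphic in $(\eps,\theta)$
and real for real parameters. Their signature is neutral for the first
involution and Riemannian for the second. These changes of gauge do not affect
the class of the first variation, which by (\ref{first}) is
$\sum\bar h(\theta_i)$. In particular $\bar h$ respects the real structures.

\subsection*{Proof of Theorem \ref{T2}}
Near $j_0$, embed $\mathcal J_k$ in a manifold $\mathcal J'$ with tangent
space $\mathcal T_k$, defined by real equations. Use a real linear projection
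$\mathrm{pr}$ onto $\mathcal T_k$ as a chart. For $Y$ in the Lie algebra of
$\mathcal G_k$, the map
\[
\mathcal F(\eps,\theta,Y)=\eps^{-1}\,\mathrm{pr}
\bigl(\exp(\eps Y)\cdot j^kg_{\eps,\theta}-j_0\bigr)
\]
extends holomorphically to $\eps=0$. There its class in $\bar H_k$ is
$\sum\bar h(\theta_i)$, and $Y$ accounts for all gauge directions. So if the
sum is a submersion, $\mathcal F$ is a submersion in $(\theta,Y)$ for small
$\eps$. This holds for complex parameters and for real ones.

\emph{Part (c).} Take a generic real tuple of even length $m$, with
$m_0+2\le m\le m_0+3$. The sum remains a submersion after deleting any one
conjugate pair. Composing each $A_i$ with $q\mapsto-q$ gives a second real
tuple with the opposite sum. Any pair of the second tuple can be moved freely,
while its other pairs compensate to keep the sum fixed. Moving the pairs in
turn by small amounts, we make the union of the two tuples separated.

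We now have a separated real $2m$-tuple at which the sum is zero and is a
submersion. Choose a real $Y$ with $\mathcal F(0,\theta,Y)=0$. By the implicit
function theorem, for small real $\eps\ne0$ there is a real zero of
$\mathcal F(\eps,\cdot,\cdot)$ at which this map is a submersion. By Lemma
\ref{L1}, a whole neighbourhood of $j_0$ in $\mathcal J'$ is realised in
degree $3+4m\le k^3/3+O(k^2)$, the real jets being realised on real slices.

Any jet can be brought into this neighbourhood by $\mathcal G_k$. We normalise
its value at $0$ and then replace the coefficients $g_{ab}(t)$ by
$g_{ab}(\rho t)$ with $\rho$ small. This proves (c).

We have also shown that $\mathcal J_k=\mathcal J'$ is smooth at $j_0$. Every
irreducible component of $\mathcal J_k$ is invariant under the connected group
$\mathcal G_k$, and so contains $j_0$. Hence $\mathcal J_k$ is irreducible.

\emph{Part (b).} Take a generic real tuple of even length $m$, with
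$m_0\le m\le m_0+1$. For small real $\eps\neq0$, the submersion
$\mathcal F(\eps,\cdot,\cdot)$ and Lemma \ref{L1} give nonempty open sets of
complex and of real jets realised in degree $3+2m\le k^3/6+O(k^2)$. The set of
realised complex jets is constructible, so it contains a nonempty Zariski-open
subset of $\mathcal J_k$. \qed

\subsection*{Proof of Theorem \ref{T3}}
The $k$-jets satisfying (\ref{SDCS}) through order $k-2$ form a variety whose
Zariski tangent space at zero is $H_k$. We repeat the proof of (c) for this
variety, with complex tuples, with $h$ in place of $\bar h$, and without $Y$.
It shows that all jets near zero are jets of solutions of (\ref{RH}),
(\ref{R}) with $d\le k^3/3+O(k^2)$. These solutions are algebraic, because
$\Psi=\iota\gamma$ and $\gamma$ runs through the algebraic family $M(p)$. The
scaling
\[
(F,G,f)\mapsto(\rho F,\rho G,\rho^4f)(\rho x,\rho y,\rho^3z,\rho^3w)
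\]
preserves (\ref{SDCS}), algebraicity and the isomorphism class of the
conformal structure. It contracts every jet to zero as $\rho\to0$. This proves
the statement for (\ref{SDCS}).

Given a solution of (\ref{B}), we define $f$ by (\ref{Miura}) and replace
$(F,G,f)$ by the algebraic solution just constructed. We replace $u|_{z=w=0}$
by its Taylor polynomial $u_0$ of degree $k$ and solve (\ref{Miura}) for $u$.
These equations express $u_z$ and $u_w$ through $u,u_x,u_y$ and first
derivatives of $F,G,f$, so the $k$-jet of $u$ is unchanged.

Near every finite $\lambda$ the new Lax pair has three independent algebraic
first integrals, namely the components of $\Psi$ or of
$\Psi_i=R_i^{-1}(\Psi)$, up to the scaling. The hypersurface $\lambda=u$ is
the preimage under them of the image of the algebraic surface
$\{\lambda=u_0,\ z=w=0\}$. Hence $u$ is algebraic. \qed

\end{document}
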